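# Diffractive Excitation of Heavy Flavors to All Orders in Rescattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading twist amplitude for diffractive hadroproduction of a heavy quark pair is derived to all orders in the interaction with the target, for an arbitrary Fock state of the projectile and any number of colors. For a Gaussian target field it is fixed by the dipole amplitude alone, and no gap survival factor has to be added. The three-quark projectile is solved in closed form. In the two-gluon limit we find that the existing amplitude lacks one term of the unitarity sum. For a pair much slower than its parent parton, restoring this term raises the quark and gluon initiated cross sections by factors 149/95 and 83/65, and produces a large quark–antiquark momentum asymmetry. We also prove that, for any projectile and any opacity, this mechanism yields at most a fraction $1/e$ of the inclusive color-octet pairs. The constant is attained at large $N_c$.

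## I. Introduction

A hadron is excited diffractively when the target absorbs its Fock components unequally [1]. For heavy flavors, the two components to be compared contain either a gluon or a $\bar QQ$ pair of size $s\sim1/m$, where $m$ is the heavy quark mass. They carry the same color charge and differ by a color dipole moment of order $s$. If the diffractive amplitude is linear in this moment, the cross section falls as $1/m^2$ and is leading twist.

A linear term needs a transverse direction, which the other partons of the projectile supply. These same partons interact inelastically and fill the rapidity gap. Production and absorption therefore have a common origin, and in this paper they are calculated together.

### A. Photoproduction

A direct photon brings no spectators. Leading twist diffraction then requires an additional slow parton, which can be assigned to the Pomeron in the sense of Ingelman and Schlein [2]. This process is known to all orders in rescattering [3], recently also for massive quarks [4].

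### B. Hadroproduction

Collins, Frankfurt and Strikman [5] showed that in hadronic collisions the whole Pomeron can enter the hard process at leading twist. The dissociation of an isolated gluon, studied in [6], does not realize this possibility, since it is higher twist.

Kopeliovich, Potashnikova, Schmidt and Tarasov [7] identified and calculated the dominant leading twist term, which they named the production mechanism. A gluon far from its parent parton converts into $\bar QQ$, and the Pomeron couples both to the pair and to a light parton. Their calculation uses two-gluon exchange multiplied by a separately modeled survival factor. The later extension to dijets [8] stresses that absorption belongs in the amplitude, but its production graphs also contain two exchanged gluons.

Rescattering of the spectators has been resummed for diffractive radiation of a soft gluon [9]. We know of no such result for the heavy flavor mechanism of [7]. To obtain one we combine two established tools: the expansion in the size of a hard pair [10], and the color-matrix form of Gaussian averages [11,12].

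### C. Outline of the paper

Section II states the assumptions and recalls inclusive production. Section III derives the diffractive amplitude for any Fock state. Section IV applies it to a single quark or gluon, corrects the two-gluon amplitude of [7], and obtains the asymmetry. Section V solves the three-quark case, and Sect. VI proves the unitarity bound. The color algebra and the cutting rules are given in the Appendices.

## II. Inclusive production

### A. Framework

Consider a color-singlet Fock state of the projectile. It contains an active gluon with momentum fraction $x$, transverse position $\vec z$ and linear polarization $l$, and any number of spectators at positions $\vec r_j$. Its wave function $\Psi_l$ is a vector in color space.

We write $[\![\dots]\!]$ for the sum over Fock states, spectator helicities and choices of the active gluon, together with integration over all internal variables except $x$. Thus $[\![\sum_l\Psi_l^\dagger\Psi_l]\!]=g(x)$ is the gluon density. The number of colors is $N$, and $C_F=(N^2-1)/2N$.

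We make three assumptions.

(i) The scattering is eikonal. Each parton keeps its transverse position and acquires a unitary Wilson line $V(\vec r)$.

(ii) We work to lowest order in $\alpha_s\equiv\alpha_s(m)$. The pair comes from a gluon whose distance from the other partons is much larger than $1/m$, so the $g\to\bar QQ$ wave function multiplies $\Psi_l$. This is the leading twist part of the production mechanism of [7].

(iii) The target field is Gaussian and uncorrelated between longitudinal layers $0<\tau<1$ [11]:

$$
V(\vec r)=\mathrm P\exp\Big[i\int_0^1 d\tau\sum_{\mu,c}\varphi_\mu(\vec r)\,w_\mu^c(\tau)\,T^c\Big].\tag{1}
$$

Here $w^c_\mu$ are independent unit white noises and the real profiles $\varphi_\mu$ are arbitrary, provided the resulting field is smooth in $\vec r$. The dipole $S$-matrix is then

$$
S_{\bar qq}=e^{-C_F\Gamma},\qquad \Gamma(\vec r,\vec r\,')=\tfrac12\sum_\mu[\varphi_\mu(\vec r)-\varphi_\mu(\vec r\,')]^2 .\tag{2}
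$$

All results below depend on the target only through $\Gamma$.

Let $Q$ and $\bar Q$ carry fractions $(1+\xi)/2$ and $(1-\xi)/2$ of the gluon momentum. Their positions are

$$
\vec r_Q=\vec z+\tfrac12(1-\xi)\vec s,\qquad \vec r_{\bar Q}=\vec z-\tfrac12(1+\xi)\vec s .
$$

The color dipole moment of the pair is $\vec s\,M^c$, where

$$
M^c=\tfrac12(T_Q^c-T_{\bar Q}^c)-\tfrac12\xi\,(T_Q^c+T_{\bar Q}^c).\tag{3}
$$

We denote by $P_1$ and $P_8$ the projectors onto singlet and adjoint ("octet") pairs, and identify the gluon color space with the range of $P_8$. The standard $g\to\bar QQ$ wave function satisfies

$$
\sum_{\rm spins}\psi_l\psi_{l'}^*=\frac{\alpha_sm^2}{4\pi^2}\Big[(K_0^2+K_1^2)\,\delta_{ll'}-(1-\xi^2)K_1^2\,n_ln_{l'}\Big],\tag{4}
$$

where $\vec n=\vec s/s$ and the Bessel functions have argument $ms$.

Using $\int_0^\infty y^3K_0^2\,dy=1/3$ and $\int_0^\infty y^3K_1^2\,dy=2/3$, we obtain the hard factor per unit $\xi$:

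$$
\begin{aligned}
\mathcal T_{ll'ij}&\equiv\tfrac12\int d^2s\,s_is_j\sum_{\rm spins}\psi_l\psi^*_{l'}\\
&=\frac{\alpha_s}{24\pi m^2}\Big[3\delta_{ll'}\delta_{ij}-\frac{1-\xi^2}{2}\big(\delta_{ll'}\delta_{ij}+\delta_{li}\delta_{l'j}+\delta_{lj}\delta_{l'i}\big)\Big].
\end{aligned}\tag{5}
$$

### B. Singlet and octet pairs

In inclusive production the spectator Wilson lines cancel by unitarity. The conversion probability is $2(1-S_{\bar QQg})$ [13], where

$$
-\ln S_{\bar QQg}=\frac N2\,[\Gamma(\vec r_Q,\vec z)+\Gamma(\vec r_{\bar Q},\vec z)]-\frac1{2N}\Gamma(\vec r_Q,\vec r_{\bar Q}).
$$

By the Fierz identity, its singlet part is $\big(1-\langle|{\rm Tr}\,V_{\bar Q}^\dagger V_Q/N|^2\rangle\big)/(N^2-1)$, with both lines in the fundamental representation. Angular brackets denote the target average.

At small separation $\Gamma\simeq D_ns^2/2$, with $D_n=\sum_\mu[\vec n\cdot\vec\nabla\varphi_\mu(\vec z)]^2$. The singlet and octet probabilities become $s^2D_nC_1$ and $s^2D_nC_8$, where

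$$
C_1=\frac1{2N},\qquad C_8=\frac{N^2-4}{4N}+\frac N4\,\xi^2 .\tag{6}
$$

For an axially symmetric target this gives

$$
\frac{d\sigma_{in}^{(1,8)}}{dx\,d\xi}=\frac{\alpha_s\,(2+\xi^2)}{12\pi m^2}\,C_{1,8}\;g(x)\int d^2z\,D_n .\tag{7}
$$

As a check, take $N=3$, for which $\int d^2z\,D_n=\pi^2\alpha_s\,x_2G(x_2)/4$ in terms of the target gluon density. The sum of the two channels, integrated over $\xi$, is $g\,x_2G$ times $181\pi\alpha_s^2/(2160\,m^2)$. This coefficient equals the Born $gg\to\bar QQ$ cross section integrated over $\ln\hat s$.

## III. Diffractive excitation of an arbitrary Fock state

### A. Leading twist amplitude

When the target stays intact, the average is taken in the amplitude. Define

$$
S(\vec s)=\Big\langle W(\vec s)\otimes\bigotimes_jV(\vec r_j)\Big\rangle ,
$$

where $W(\vec s)$ is the product of the $Q$ and $\bar Q$ Wilson lines. On octet states $W(0)$ is the gluon Wilson line. Splitting before and after the target therefore gives the amplitude

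$$
A=\sum_l\psi_l(\vec s,\xi)\,[S(\vec s)-S(0)]\,\Psi_l .\tag{8}
$$

The subsequent evolution of the light partons is unitary and drops out of the sum over the diffractive final states.

Put $F_i=\partial S/\partial s_i$ at $s=0$. Since the spectator lines are unitary, the operator norm obeys

$$
\|S(\vec s)-S(0)-s_iF_i\|\le\big\langle\|W(\vec s)-W(0)-s_i\partial_iW(0)\|\big\rangle=O(s^2).
$$

The right-hand side does not involve the spectators, so the expansion is uniform in their number and positions. Up to terms of higher order in $1/m$,

$$
\frac{d\sigma_{sd}}{dx\,d\xi}=\mathcal T_{ll'ij}\int d^2b\;[\![\,(F_j\Psi_{l'})^\dagger F_i\Psi_l\,]\!],\tag{9}
$$

where $\vec b$ is the impact parameter. Equation (9) does not use the Gaussian property.

### B. Summation of the rescatterings

Averaging one layer of (1) gives $1-H\,d\tau$. The layers are independent, so $S=e^{-H}$ [12], with

$$
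H=\tfrac12\sum_{\mu,c}\Big(\sum_k\varphi_\mu(\vec r_k)T_k^c\Big)^2=-\sum_{k<k'}\Gamma(\vec r_k,\vec r_{k'})\,T_k\!\cdot T_{k'} .\tag{10}
$$

The sums include $Q$ and $\bar Q$. The second form holds on overall singlets, where $\sum_kT_k^c=0$. All operators below are restricted to this space.

Now expand $H(\vec s)=H+s_iB_i+O(s^2)$. From here on $H$ refers to a point-like pair. It is non-negative and commutes with $P_1$ and $P_8$. The $Q$–$\bar Q$ term of (10) is of second order in $s$, so

$$
B_i=-\sum_j\frac{\partial\Gamma_j}{\partial z_i}\;T_j\!\cdot M,\qquad \Gamma_j\equiv\Gamma(\vec z,\vec r_j).\tag{11}
$$

Differentiating the matrix exponential gives

$$
F_i=-\int_0^1d\tau\;e^{-(1-\tau)H}B_i\,e^{-\tau H}=-\sum_{a,b}k(h_a,h_b)\,E_aB_iE_b ,\tag{12}
$$

$$
k(h,h')=\frac{e^{-h}-e^{-h'}}{h'-h},\qquad k(h,h)=e^{-h}.
$$

Here $h_a$ and $E_a$ are the eigenvalues and spectral projectors of $H$.

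Equations (5) and (9)–(12) give the cross section to all orders in rescattering. The projectile is attenuated up to depth $\tau$, converts the gluon there, and is attenuated in its new color state afterwards. Since $B_i$ and $H$ do not commute in general, the attenuation cannot be extracted as a common factor. Two-gluon exchange is the approximation $k=1$.

## IV. Diffractive production by a quark or a gluon

In this section and the next, $N=3$.

### A. Cross section to all orders

Reference [7] found that the diffractive excitation of separate partons dominates when the saturation radius $R_0$ is small compared with hadronic sizes. We define this regime as follows. The active gluon is radiated with momentum fraction $\alpha$ by a parton $A$, at a distance $\rho\sim R_0$. Between this cluster and every other parton, $\Gamma$ has reached a constant value $\Gamma_\infty(b)$. Inside the cluster $\Gamma=\Gamma(\rho,b)$.

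Equation (10) then reads

$$
H=H_0-\Gamma\;T_A\!\cdot(T_Q+T_{\bar Q}),\qquad H_0=\Gamma_\infty(T_A+T_Q+T_{\bar Q})^2+H_{\rm rest},
$$

where $H_{\rm rest}$ involves only the other partons. The operator $H_0$ describes the Fock state in which $A$ has not radiated, and it commutes with $B_i$. The cluster stays in the color representation of $A$, so

$$
H=H_0+hP_8,\qquad h=\tfrac32\Gamma=-\tfrac98\ln S_{\bar qq}(\rho,b).
$$

Equation (12) gives

$$
F_i\Psi=e^{-H_0}\,\partial_i\Gamma\,\Big[e^{-h}P_8+\frac{1-e^{-h}}hP_1\Big]\,T_A\!\cdot M\,\Psi .\tag{13}
$$

The color weights $\kappa_{1,8}=\|P_{1,8}\,T_A\!\cdot M\Psi\|^2/\|\Psi\|^2$ are derived in Appendix A:

$$
\kappa_1^q=\frac29,\quad \kappa_8^q=\frac{(5+9\xi)^2}{144};\qquad \kappa_1^g=\frac12,\quad \kappa_8^g=\frac{5+9\xi^2}{16}.\tag{14}
$$

For an antiquark, replace $\xi$ by $-\xi$.

Neglecting light masses, the distribution of radiated gluons is $(\alpha_s'/2\pi^2)P_{gA}(\alpha)\,d\alpha\,d^2\rho/\rho^2$. Here $P_{gA}$ is the usual splitting function, and $\alpha_s'$ is the coupling at the scale $1/R_0$. The gluon is linearly polarized along $\vec\rho$, with degree

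$$
\lambda_q=\frac{2(1-\alpha)}{1+(1-\alpha)^2},\qquad \lambda_g=\frac{(1-\alpha)^2}{[1-\alpha(1-\alpha)]^2}.
$$

The vector $F_i$ also points along $\vec\rho$. Contraction with (5) therefore yields the factor $\omega_A=2+\xi^2-\lambda_A(1-\xi^2)/2$, and the cross section per parton is

$$
\frac{d\sigma_{sd}^A}{d\alpha\,d\xi}=\frac{\alpha_s\alpha_s'P_{gA}\,\omega_A}{48\pi^3m^2}\int d^2b\;\overline{e^{-2H_0}}\int\frac{d^2\rho}{\rho^2}\,|\vec\nabla\Gamma|^2\Big[\kappa_8^Ae^{-2h}+\kappa_1^A\Big(\frac{1-e^{-h}}h\Big)^2\Big].\tag{15}
$$

The bar denotes the average over projectile states containing $A$.

The survival factor of [7] results from replacing $e^{-H_0}$ by the elastic $pp$ $S$-matrix and setting $h=0$ in the bracket. Equation (15) shows what this omits. An octet pair is absorbed throughout the target, while a singlet pair is absorbed only before the conversion. At $S_{\bar qq}=1/2$ the two factors in the bracket are already 0.21 and 0.48. At large $h$ the first is exponentially small, whereas the second falls only as $1/h^2$.

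### B. Two-gluon limit

To lowest order in $\Gamma$, the dipole cross section is $\sigma(\rho)=2C_F\int d^2b\,\Gamma$. The forward cross section is $1/4\pi$ times the square of the $b$-integrated amplitude.

For the form $\sigma=\sigma_0(1-e^{-\rho^2/R_0^2})$ [14] used in [7], one has $\int d^2\rho\,|\vec\nabla\sigma|^2/\rho^2=2\pi\sigma_0^2/R_0^2$. Hence

$$
\frac{d\sigma^A_{sd}}{dt\,d\alpha\,d\xi}\bigg|_{t=0}=\frac{3\,\alpha_s\alpha_s'\,\sigma_0^2}{2048\,\pi^3m^2R_0^2}\;P_{gA}(\alpha)\,\omega_A\,(\kappa_1^A+\kappa_8^A).\tag{16}
$$

This differs from the result of [7]. Introduce the matrix

$$
c(\xi)=\frac29+\frac{5+9\xi}{12}\,t^a\otimes t^a
$$

in the light and heavy color spaces. In the normalization of [7], our quark amplitude corresponds to the effective cross section

$$
\tilde\Sigma=c(\xi)\;\vec s\cdot\vec\nabla\sigma(\vec\rho).\tag{17}
$$

The function $\tilde\Sigma_2$ in Sect. III B of [7], where $\xi=1-2\beta$, has instead the expansion

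$$
\tilde\Sigma_2=\tfrac12c(\xi)\;\vec s\cdot\vec\nabla\sigma(\vec\rho)+\tfrac12c(-\xi)\;\vec s\cdot(\vec\nabla\sigma)\big((1-\alpha)\vec\rho\big)+O(s^2).\tag{18}
$$

The argument $(1-\alpha)\vec\rho$ is the distance between the pair and the quark *before* radiation. These never cross the target together, so this distance cannot appear in an eikonal amplitude.

Appendix B locates the discrepancy using the cutting rules employed in [7]. Expression (18) is exactly the contribution of the intermediate states $q$ and $q\bar QQ$. The state $qg$ contributes at the same order, and adding it turns (18) into (17).

There is an independent check. The $\xi$ term of (3) displaces the total color charge of the pair by $-\xi\vec s/2$. Its amplitude must therefore be a gradient of the known effective cross section for diffractive $q\to qg$, which is $\frac98\sigma(\rho)$ [8,15]. The $\xi$ term of $\tilde\Sigma/C_F$ in (17) has the required coefficient $\frac98\cdot\frac\xi2$. In (18) this term vanishes as $\alpha\to0$.

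The difference is simplest to quantify in that limit. The amplitudes $\tilde\Sigma_2$ and $\tilde\Sigma_3$ of [7] then reproduce (14) with $\xi$ set to zero. Also $\lambda_A=1$, so $\omega_A\propto1+\xi^2$, and the mean of $\xi^2$ with this weight is $2/5$. The $\xi$-integrated leading twist cross sections exceed those of [7] by the factors

$$
\frac{\frac{19}{48}+\frac9{16}\cdot\frac25}{\frac{19}{48}}=\frac{149}{95}\quad(\text{quark}),\qquad \frac{\frac{13}{16}+\frac9{16}\cdot\frac25}{\frac{13}{16}}=\frac{83}{65}\quad(\text{gluon}).\tag{19}
$$

### C. Quark–antiquark asymmetry

For a parent quark, the symmetric and antisymmetric octet amplitudes interfere. At $\alpha\to0$, Eq. (16) gives

$$
\frac{d\sigma^q_{sd}}{d\xi}\propto(1+\xi^2)(19+30\xi+27\xi^2),\qquad \bar\xi=\frac{60}{149}.\tag{20}
$$

The heavy quark thus takes on average 70% of the pair momentum, while (18) gives no asymmetry in this limit. By (15), the sign of the effect is the same at every $\alpha$ and every opacity.

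In a hadron the asymmetry is proportional to the valence distribution $q-\bar q$, and it is diluted by gluons and sea quarks. It needs no Odderon, unlike the asymmetry in diffractive photoproduction [16]. In inclusive hadroproduction a charge asymmetry appears only as a radiative correction [17], whereas here it is present in the leading term.

## V. Diffractive proton–proton collisions

For the state of three valence quarks and the active gluon, Eq. (12) can be evaluated at arbitrary positions, without assuming that $R_0$ is small.

With an octet pair the color space is two-dimensional. It is spanned by the unit vectors $|j\rangle$, $j=1,2,3$, which describe radiation from quark $j$. They satisfy $\langle j|k\rangle=-1/2$ for $j\ne k$. With a singlet pair the color space is one-dimensional.

Let $\Pi_j=|j\rangle\langle j|$, and let $\bar\Gamma_j$ be the value of $\Gamma$ between the two quarks other than $j$. Appendix A gives the two blocks of $H$,

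$$
H_8=\sum_j\Big[\Gamma_j\big(\Pi_j+\tfrac12\big)+\bar\Gamma_j\big(\Pi_j-\tfrac13\big)\Big],\qquad h_1=\tfrac23\sum_j\bar\Gamma_j ,\tag{21}
$$

and the octet-to-octet and octet-to-singlet vertices,

$$
B_i^{88}=-\sum_j\partial_i\Gamma_j\Big[\tfrac5{12}(2\Pi_j-1)+\tfrac\xi4(2\Pi_j+1)\Big],\qquad B_i^{18}=-\frac{\sqrt2}3\sum_j\partial_i\Gamma_j\,\langle j| .\tag{22}
$$

Put $u_j=\Gamma_j+\bar\Gamma_j$. Since ${\rm Tr}\,\Pi_j\Pi_k=1/4$ for $j\neq k$, the eigenvalues of $H_8$ are

$$
h_\pm=\sum_j\big(\Gamma_j+\tfrac16\bar\Gamma_j\big)\pm\tfrac12\Big(\sum_ju_j^2-\sum_{j<k}u_ju_k\Big)^{1/2}.
$$

Its projectors are $E_\pm=(H_8-h_\mp)/(h_\pm-h_\mp)$. The amplitudes are

$$
F_i^{88}=-\sum_{a,b=\pm}k(h_a,h_b)\,E_aB_i^{88}E_b,\qquad F_i^{18}=-\sum_{b=\pm}k(h_1,h_b)\,B_i^{18}E_b ,\tag{23}
$$

with degenerate cases defined by continuity.

These expressions contain all interferences between the valence quarks and all absorptive corrections. If every $\Gamma$ except $\Gamma_1$ equals $\Gamma_\infty$, then $H_8|1\rangle=(h_1+\frac32\Gamma_1)|1\rangle$, and (13) and (14) are recovered.

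## VI. Saturation of unitarity

The higher Fock components of the proton are poorly known, so a statement independent of them is valuable. The Pumplin bound [18] limits the sum of all diffractive channels to half of the total cross section. It does not limit the diffractive share of a rare channel such as $\bar QQ$. Equation (12) does.

### A. The bound

Put $F_n=n_iF_i$ and $B_n=n_iB_i$. For every $N\geq2$ and every number, type and position of the spectators,

$$
\|P_8F_nP_8\|^2\le\eta\,C_8D_n,\qquad \|F_n\|^2\le\eta\,C_FD_n,\tag{24}
$$

where

$$
\eta=\max_a\,2h_ae^{-2h_a}\le\frac1e .
$$

The proof has three steps.

*First*, we write $H$ and $B_n$ in terms of the same operators. On singlets we may subtract $\varphi_\mu(\vec z)$ from each profile in (10). This gives

$$
H=\tfrac12\sum_{\mu,c}(X_\mu^c)^2,\qquad X^c_\mu=\sum_j[\varphi_\mu(\vec r_j)-\varphi_\mu(\vec z)]\,T_j^c .
$$

The Hermitian operators $X_\mu^c$ act only on the spectators, so they commute with $M^c$ and $P_8$. Rotate the basis of profiles so that $\vec n\cdot\vec\nabla\varphi_\mu(\vec z)=\sqrt{D_n}\,\delta_{\mu1}$. Equations (2) and (11) then give

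$$
B_n=\sqrt{D_n}\sum_cM^cX_1^c .
$$

*Second*, we bound the vertex by the absorption. Let $M_8^c=P_8M^cP_8$ and $B=P_8B_nP_8$. Appendix A shows that $\sum_c(M_8^c)^2=C_8P_8$. For any singlet vector $v$, the Cauchy–Schwarz inequality yields

$$
\|Bv\|^2\le D_n\Big\|\sum_c(M_8^c)^2\Big\|\sum_c\|X_1^cv\|^2\le2C_8D_n\;v^\dagger Hv .\tag{25}
$$

Replacing $v$ by $e^{-H}v$ gives $\|Be^{-H}\|^2\le\eta C_8D_n$. Since $B$ is Hermitian, $e^{-H}B$ has the same norm.

*Third*, we interpolate in the depth, as in the Heinz inequality of matrix analysis. The function $f(\zeta)=e^{-(1-\zeta)H}Be^{-\zeta H}$ is analytic and bounded in the strip $0\le{\rm Re}\,\zeta\le1$. On both edges its norm equals $\|Be^{-H}\|$, because $e^{iyH}$ is unitary for real $y$. By Hadamard's three-lines theorem, $\|f(\tau)\|\le\|Be^{-H}\|$ for $0\le\tau\le1$. Integration over $\tau$ proves the first inequality in (24).

For the second inequality, repeat the argument without the projectors. The operator $\sum_c(M^c)^2$ equals $C_F$ on singlet pairs and $C_F-N(1-\xi^2)/4$ on octet pairs, so its norm is $C_F$. This completes the proof.

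### B. Consequences

Apply (24) to the vector $\sum_l\psi_l\Psi_l$, at fixed $\vec s$, spins and parton positions. The inclusive octet probability for the same configuration is $s^2C_8D_n$. After integration,

$$
\frac{d\sigma^{(8)}_{sd}}{dx\,d\xi}\le\frac1e\,\frac{d\sigma^{(8)}_{in}}{dx\,d\xi}.\tag{26}
$$

This holds for any projectile wave function and any target profile.

The diffractive singlet yield cannot exceed the inclusive one, because the squared average of an amplitude is at most the average of its square. For $N=3$, Eq. (7) assigns the fraction $35/181$ of all pairs to the singlet. Therefore

$$
\frac{\sigma_{sd}}{\sigma_{in}}\le\frac{35+146/e}{181}\approx0.49 .\tag{27}
$$

Equation (24) also shows which configurations contribute. Diffraction disappears when all $h_a$ are small. It is exponentially suppressed, in both color channels, when the smallest $h_a$ is large.

The constant $1/e$ in (24) cannot be lowered uniformly in $N$. Take $\Gamma=Dr^2/2$, and place a quark and an antiquark spectator at $\vec z+\rho_1\vec n$ and $\vec z+\rho_2\vec n$. The octet block is one-dimensional. With $\rho_\pm=\rho_1\pm\rho_2$, Eqs. (10), (11) and (A2) give

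$$
B=\frac D4\Big[\frac{N^2-4}N\rho_-+N\xi\rho_+\Big],\qquad H=\frac D8\Big[\frac{N^2-2}N\rho_-^2+N\rho_+^2\Big].
$$

Maximizing over the direction and length of $(\rho_-,\rho_+)$, we find

$$
\max B^2e^{-2H}=\frac De\Big[\frac{N^2-4}{N^2-2}\cdot\frac{N^2-4}{4N}+\frac N4\xi^2\Big].
$$

This is at least $5/7$ of $C_8D/e$ for $N=3$, and the ratio tends to one as $N\to\infty$.

## VII. Summary

Under assumptions (i)–(iii) we have obtained the following results.

- The leading twist production mechanism is summed to all orders in rescattering for any projectile Fock state, Eqs. (9)–(12). Closed forms are given for a separate parton, Eq. (15), and for three valence quarks, Eq. (23).

- Gap survival follows from the dipole amplitude. It differs between singlet and octet pairs and cannot be represented by one factor.

- The two-gluon amplitude of [7] must be supplemented by the $qg$ intermediate state. The corrected amplitudes give the larger rates (19) and the asymmetry (20).

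- This mechanism produces at most a fraction $1/e$ of the inclusive octet pairs, for any projectile.

These are parton-level results for the mechanism in which the whole Pomeron momentum enters the hard process. They do not include the Ingelman–Schlein term, which is also leading twist, or corrections of higher order in $\alpha_s(m)$. The latter include Sudakov effects and the bremsstrahlung term, found to be small in [7]. We have not repeated the numerical comparison with data made in [7]. It should be reexamined, since both the Born amplitude and the absorption change.

## Appendix A: Color algebra

### A.1 The heavy pair

Represent the color state of the pair by an $N\times N$ matrix. Then $T_Q^c$ is left multiplication by $t^c$, and $T^c_{\bar Q}$ is right multiplication by $-t^c$. Thus

$$
M^ct^a=\frac{\delta^{ca}}{2N}+\frac12\,(d^{cae}-i\xi f^{cae})\,t^e .\tag{A1}
$$

We use $d^{cae}d^{cae'}=\delta^{ee'}(N^2-4)/N$, $f^{cae}f^{cae'}=N\delta^{ee'}$ and $d^{cae}f^{cae'}=0$. These give $\sum_c(M_8^c)^2=C_8P_8$. The values of $\sum_c(M^c)^2$ follow from (3), with $T_Q\!\cdot T_{\bar Q}=-C_F$ in the singlet and $1/2N$ in the octet.

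### A.2 One parent parton

Radiation by a quark produces the state $t^a\otimes t^a$. From (A1) and $t^ct^a=\delta^{ca}/2N+\frac12(d+if)^{cae}t^e$,

$$
T_q\!\cdot M\;(t^a\otimes t^a)=\frac{N^2-1}{4N^2}\,1\otimes1+\Big(\frac{N^2-4}{4N}+\frac{N\xi}4\Big)t^e\otimes t^e .\tag{A2}
$$

For an antiquark, the terms independent of $\xi$ change sign. At $N=3$ the right-hand side is $c(\xi)$. The squared norms of $1\otimes1$ and $t^e\otimes t^e$ are 9 and 2, which gives $\kappa^q_{1,8}$.

For a gluon, let $\mathsf F^a$ be the adjoint generators and $(\mathsf D^a)_{bc}=d^{abc}$. The identities $d^{cae}\mathsf F^c\mathsf F^a=\frac32\mathsf D^e$ and $f^{cae}\mathsf F^c\mathsf F^a=\frac32i\,\mathsf F^e$ give

$$
T_g\!\cdot M\;(\mathsf F^a\otimes t^a)=\tfrac12\,1\otimes1+\tfrac34(\mathsf D^e+\xi\mathsf F^e)\otimes t^e .
$$

The three structures are orthogonal, with squared norms 24, 20/3 and 12. This gives $\kappa^g_{1,8}$.

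### A.3 Three quarks

Let $|0\rangle$ be the three-quark singlet and $|j\rangle=\sqrt{3/2}\;T_j^a|0\rangle\otimes t^a$. Then $\sum_j|j\rangle=0$ and $\sum_j\Pi_j=3/2$.

The color permutation of the two quarks $k,k'$ other than $j$ is the reflection $1-2\Pi_j$. The Fierz identity and color neutrality give

$$
-T_k\!\cdot T_{k'}=\Pi_j-\tfrac13,\qquad -T_j\!\cdot(T_Q+T_{\bar Q})=\Pi_j+\tfrac12 .
$$

These relations yield $H_8$ and the $\xi$ term of (22). In $|0\rangle$ one has $-T_k\!\cdot T_{k'}=2/3$, which gives $h_1$.

The octet part of $T_j\!\cdot(T_Q-T_{\bar Q})|k\rangle$ is

$$
Y_{jk}=\sqrt{3/2}\;d^{cae}\,T_j^cT_k^a|0\rangle\otimes t^e .
$$

It is symmetric in $j,k$, and it obeys $Y_{jj}=\frac56|j\rangle$ and $\sum_jY_{jk}=0$. Hence $Y_{12}=\frac12(Y_{33}-Y_{11}-Y_{22})=\frac56|3\rangle$, and cyclically. The operator is therefore $\frac56(2\Pi_j-1)$.

By (A1), the singlet part of $T_j\!\cdot M|k\rangle$ is $\frac16\sqrt{3/2}\;C_F\langle j|k\rangle\,|0\rangle\otimes1$. The norm of $|0\rangle\otimes1$ is $\sqrt3$, which gives the coefficient $\sqrt2/3$ in (22).

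## Appendix B: Cutting rules

The two-gluon amplitude is one half of the sum, over intermediate states, of products of two one-gluon amplitudes.

Let $\gamma_0$, $\gamma_1$ and $\gamma_2$ be the couplings of one target gluon to the systems $q$, $qg$ and $q\bar QQ$. With the gluon identified with an octet pair, $\delta=\gamma_2-\gamma_1$ is the coupling to the dipole moment $\vec s\,M^c$. Let $\Phi$ be the $q\to qg$ wave function, including its color matrix. For $\rho\gg s$ the inelastic one-gluon amplitudes are

$$
q\to qg:\ \ \gamma_1\Phi-\Phi\gamma_0,\qquad qg\to q\bar QQ:\ \ \psi\,\delta,\qquad q\to q\bar QQ:\ \ \psi\,\delta\,\Phi .
$$

Omitting the common factor $\psi$, the three intermediate states contribute as follows.

| State | Product | Contribution to $\tilde\Sigma$ at order $s$ |
|---|---|---|
| $q$ | $\frac12\delta\,\Phi\gamma_0$ | $\frac12c(-\xi)\,J_2$ |
| $qg$ | $\frac12\delta\,(\gamma_1\Phi-\Phi\gamma_0)$ | $\frac12c(\xi)\,J_1-\frac12c(-\xi)\,J_2$ |
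| $q\bar QQ$ | $\frac12\gamma_2\,\delta\,\Phi$ | $\frac12c(\xi)\,J_1$ |

Here $J_1=\vec s\cdot\vec\nabla\sigma(\vec\rho)$ and $J_2=\vec s\cdot(\vec\nabla\sigma)((1-\alpha)\vec\rho)$.

To obtain the last column, note that the contraction of $\delta$ with the pair's own charge vanishes at order $s$, since $\vec\nabla\sigma(0)=0$. Its contraction with the quark after radiation involves the distance $\vec\rho$ and the ordering $t^ct^a$, and gives $c(\xi)$ by (A2). Its contraction with the quark before radiation involves the distance $(1-\alpha)\vec\rho$ and the ordering $t^at^c$. This reverses the sign of the $f$ term and gives $c(-\xi)$.

The first and third rows add up to (18). All three rows add up to $\frac12(\gamma_2^2-\gamma_1^2)\Phi$, which is the second-order term of (8) up to the overall sign, and give (17).
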